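# A mean value proof of the Maz'ya–McOwen theorem on fundamental solutions in nondivergence form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maz'ya and McOwen proved that a nondivergence elliptic operator with square-Dini coefficients has a fundamental solution with the classical singularity, provided a certain integral of the coefficients converges. We give a short proof with the full remainder estimate. The fundamental solution is obtained as a limit of averages of the Green's function. These averages are controlled by an approximate mean value property, which follows from two scalar inequalities.

## 1. The theorem

Let $n\ge3$ and let $U\subset\mathbb R^n$ be bounded and open. Let
$$L=A(x):D^2=\sum_{i,j}a_{ij}(x)\partial_i\partial_j,$$
where $A$ is real, symmetric, bounded and uniformly positive definite. Assume $|A(x)-A(y)|\le\omega(|x-y|)$ on $U$, where $\omega$ is continuous and nondecreasing, $\omega(0)=0$, and
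$$
\sigma(r):=\int_0^r\omega(t)^2\,\frac{dt}{t}<\infty,\qquad
\omega(t)\,t^{\kappa-1}\ \text{is nonincreasing for some }\kappa\in(0,1).\tag{1}
$$
These are the standing hypotheses of [MM]. (A modulus given on $[0,1)$ is extended as a constant, and constant factors are absorbed into it.) We may assume $\omega(t)>0$ for $t>0$. Otherwise $\omega\equiv0$, $A$ is locally constant, and the theorem is trivial.

Fix an open ball $V\supset\overline U$. Extend $A$ to a continuous positive definite matrix function on $\overline V$, for example by applying Tietze's theorem to $\log A$.

Let $B_r=\{|z|<r\}$ and $\Phi(z)=|z|^{2-n}/((n-2)|S^{n-1}|)$. For $y\in U$ put
$$
P_y=A(y)^{1/2},\qquad E_r(y)=y+P_yB_r,\qquad b_y(z)=P_y^{-1}A(y+P_yz)P_y^{-1}-\mathrm{Id}.
$$
In the coordinates $x=y+P_yz$, the operator $L$ becomes $\Delta+b_y:D^2$. The frozen operator $A(y):D^2$ has the fundamental solution
$$
\Gamma_y(x)=\frac{\Phi(P_y^{-1}(x-y))}{\det P_y}
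=\frac{\langle A(y)^{-1}(x-y),x-y\rangle^{(2-n)/2}}{(n-2)|S^{n-1}|\sqrt{\det A(y)}}.
$$
For a fixed small $\varepsilon>0$, the Maz'ya–McOwen integral is
$$
I_y(r)=\frac1{|S^{n-1}|}\int_{r<|z|<\varepsilon}\Big(\operatorname{tr}b_y-n\frac{\langle b_yz,z\rangle}{|z|^2}\Big)\frac{dz}{|z|^n}
=-\int_{r<|z|<\varepsilon}b_y:D^2\Phi\,dz.\tag{2}
$$
This is the integral derived and used in [MM, proof of Corollary 2]. Its transcription there into the original coordinates contains a slip, which the Appendix explains.

We write $\operatorname{avg}_E$ for the mean value over $E$, and
$$
M_{2,p}(v,r;y)=\sum_{i=0}^2r^i\Big(\operatorname{avg}_{\{r<|x-y|<2r\}}|D^iv|^p\Big)^{1/p}.
$$

**Theorem** ([MM, Theorem 3]). *Suppose that $I_y(0)=\lim_{r\to0}I_y(r)$ exists and is finite for every $y\in U$. Suppose also that, for a nondecreasing function $\theta$,*
$$|I_y(r)-I_y(0)|\le\theta(r)\qquad\text{whenever } r<\varepsilon\text{ and }E_r(y)\subset U.$$
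*Then there is a function $F(x,y)$, defined for $x\ne y$ in $U$, with the following properties.*

**(i)** *For every $x\in U$, $F(x,\cdot)\in L^{n/(n-1)}(U)$. For $f\in L^n(U)$, the function $u(x)=\int_UF(x,y)f(y)\,dy$ is a strong solution of $-Lu=f$ in $U$.*

**(ii)** *For every $y\in U$ and $1<p<\infty$, $F(\cdot,y)\in W^{2,p}_{\rm loc}(U\setminus\{y\})$. Write $F(x,y)=\Gamma_y(x)(1+H(x,y))$. For each compact $K\subset U$ there are $C,r_0>0$ such that*
$$
M_{2,p}(H(\cdot,y),r;y)\le C\max\{\omega(r),\sigma(r),\theta(r)\}\qquad(y\in K,\ 0<r<r_0).
$$

**(iii)** *For every $y\in U$, $-LF(\cdot,y)=\delta_y$ in the sense of [MM, §3]. That is, for all $\phi\in C_c^1(U)$,*
$$
\lim_{r\to0}\int_{U\cap\{|x-y|>r\}}\Big[\langle A(y)D_xF,D\phi\rangle-\phi\,(A(x)-A(y)):D_x^2F\Big]dx=\phi(y).\tag{3}
$$

## 2. Previous work and what is new

The proof in [MM] splits a singular solution into its spherical mean and a remainder, which satisfy a coupled ODE and PDE. After potential estimates on annuli, this system is reduced to an operator equation and solved in a specially weighted Banach space. The Dirac mass is then computed term by term, and the local solution is corrected to a global one. The later extension to operators with drift [MM2] uses the same scheme. I know of no other proof.

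For coefficients of Dini mean oscillation, bounds and asymptotics for the Green's function were obtained by Hwang–Kim [HK], Kim–Lee [KL] and Dong–Kim–Lee [DKL]. Those results do not contain the theorem; see the example at the end of the introduction of [MM2].

**What is new is the proof.** We study the Green's function $G(x,y)$ in its second variable, in which it solves the adjoint equation. There are two ingredients.

1. Averages of an adjoint solution over $E_t(y)$, multiplied by $e^{I_y(t)}$, are almost independent of $t$ (Lemma 1).
2. At the single scale $t\approx|x-y|$, the average of $G(x,\cdot)$ is close to $\Gamma_y(x)$, by freezing coefficients (Lemma 2).

No singular equation has to be solved. The ODE–PDE system, the weighted space and its potential estimates, and the local-to-global correction all disappear. The Dirac mass comes from one use of the divergence theorem, and (i) comes from Lebesgue's differentiation theorem. We also do not need the assumption in [MM] that $\theta(r)r^{\nu-1}$ is nonincreasing for some $\nu\in(0,1)$.

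Several ideas are borrowed.

- The link between Green's functions and adjoint solutions is central in the work of Bauman [B] and Escauriaza [E].
- The factor $e^{-I}$ in the asymptotics of adjoint solutions was found in [MM1], again by the ODE–PDE method. Lemma 1 is an averaged form of that result, proved here directly.
- The proof of Lemma 1 combines Campanato's harmonic comparison, used for adjoint equations in [DK], with the classical test function for the mean value theorem (see [C]).
- Averaged Green's functions appear in [GW] and [HK]. A related use of two Lebesgue exponents, and the recovery of derivative bounds from interior estimates, appear in [DKL].

## 3. Standard tools

Besides basic facts on harmonic functions and Sobolev spaces, we use three textbook results. They hold for all $1<p<\infty$ and need only the continuity and ellipticity of $A$.

**(A)** [GT, Theorem 9.9]. If $f\in L^p(\mathbb R^n)$ has compact support, then $\|D^2(\Phi*f)\|_p\le C(n,p)\|f\|_p$.

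**(B)** [GT, Theorem 9.15 and Lemma 9.17]. For $f\in L^p(V)$ there is a unique $u=Sf\in W^{2,p}(V)\cap W_0^{1,p}(V)$ with $-Lu=f$, and $\|Sf\|_{W^{2,p}}\le C\|f\|_p$. By uniqueness, $S$ does not depend on $p$.

**(C)** [GT, Theorem 9.11, rescaled]. Let $B$ be a ball of radius $\rho$ whose double $2B$ lies in $V$. For $v\in W^{2,p}(2B)$,
$$
\sum_{i=0}^2\rho^i\|D^iv\|_{L^p(B)}\le C\big(\|v\|_{L^p(2B)}+\rho^2\|Lv\|_{L^p(2B)}\big),
$$
with $C$ independent of $B$.

Throughout,
$$q=\frac n{n-1},\qquad \eta=\omega+\sigma,\qquad \Phi_t=\Phi*\frac{\mathbf 1_{B_t}}{|B_t|}.$$
The function $\Phi_t$ is $C^{1,1}$, equals $\Phi$ outside $B_t$, and is a quadratic polynomial inside $B_t$. It satisfies
$$
-\Delta\Phi_t=\mathbf 1_{B_t}/|B_t|,\qquad |D^2\Phi_t(z)|\le C(t+|z|)^{-n}.\tag{4}
$$

## 4. An approximate mean value property

Write $[w]_t=(\operatorname{avg}_{B_t}|w|^q)^{1/q}$.

**Lemma 1.** *There is $\lambda=\lambda(n)\in(0,\frac12)$ with the following property. Let $b$ be a measurable matrix function on $B_s$ with $|b(z)|\le N\omega(|z|)$. Let $w\in L^q(B_s)$ satisfy*
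$$
\int_{B_s} w\,(\Delta\phi+b:D^2\phi)=0\quad\text{for all }\phi\in C^{1,1}(\mathbb R^n)\text{ vanishing outside }B_s.\tag{5}
$$
*Put*
$$t_k=\lambda^ks,\qquad m_k=\operatorname{avg}_{B_{t_k}}w,\qquad J_k=-\int_{t_k<|z|<s}b:D^2\Phi.$$
*If $s\le s_0(n,N,\omega)$, then $e^{J_k}m_k$ converges as $k\to\infty$, and*
$$|e^{J_k}m_k-m_0|\le C(n,N)\,\eta(s)\,[w]_s\qquad\text{for all }k\ge0.$$

**Proof.** Put $\omega_k=\omega(t_k)$ and $d_k=[w-m_k]_{t_k}$.

*The oscillation.* Let $v=\sum_{i,j}\partial_i\partial_j\big(\Phi*(b_{ij}w\mathbf 1_{B_{t_k}})\big)$. By (A),
$$[v]_{t_k}\le C\omega_k(|m_k|+d_k).$$
In $B_{t_k}$, both $\Delta v$ and $\Delta w$ equal $-\sum\partial_i\partial_j(b_{ij}w)$ as distributions. Hence $h=w-m_k-v$ is harmonic there. By the gradient estimate for harmonic functions, the oscillation of $h$ on $B_{t_{k+1}}$ is at most $c_n\lambda[h]_{t_k}$. Therefore
$$
d_{k+1}\le c_n\lambda\,(d_k+[v]_{t_k})+2\lambda^{-n/q}[v]_{t_k}.
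$$
Fix $\lambda<\frac12$ with $c_n\lambda\le\frac18$. For small $s$ we obtain
$$
d_{k+1}\le\tfrac14d_k+C\omega_k|m_k|.\tag{6}
$$

*The mean.* The function $\phi_k=\Phi_{t_{k+1}}-\Phi_{t_k}$ vanishes outside $B_{t_k}$, and $|D^2\phi_k|\le Ct_k^{-n}$. Using it in (5) gives $m_{k+1}-m_k=\int w\,b:D^2\phi_k$. Write $w=m_k+(w-m_k)$ in this integral. Then
$$
|m_{k+1}-(1+\gamma_k)m_k|\le C\omega_kd_k,\qquad\text{where }\ \gamma_k=\int b:D^2\phi_k,\quad|\gamma_k|\le C\omega_k.\tag{7}
$$

*Summation.* Set
$$\pi_k=\exp\Big(-\sum_{i<k}\gamma_i\Big),\qquad \mu_k=\pi_km_k,\qquad \delta_k=\pi_k\omega_kd_k.$$
For small $s$ we have $e^{-\gamma_k}\le2$ and $|e^{-\gamma_k}(1+\gamma_k)-1|\le C\omega_k^2$. Since $\omega_{k+1}\le\omega_k$, inequalities (6) and (7) give
$$
\delta_{k+1}\le\tfrac12\delta_k+C\omega_k^2|\mu_k|,\qquad
|\mu_{k+1}-\mu_k|\le C\delta_k+C\omega_k^2|\mu_k|.\tag{8}
$$
Only squares of $\omega$ remain, and
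$$\sum_{k\ge0}\omega_k^2\le\omega(s)^2+\frac{\sigma(s)}{\log(1/\lambda)}\le C\eta(s).$$

Let $T_j=\sum_{k<j}|\mu_{k+1}-\mu_k|$, so that $|\mu_k|\le|m_0|+T_j$ for $k\le j$. Summing the first inequality in (8) gives $\sum_{k<j}\delta_k\le2\delta_0+C\sum_{k<j}\omega_k^2|\mu_k|$. Summing the second then gives
$$
T_j\le C\delta_0+C\eta(s)(|m_0|+T_j).
$$
For small $s$, the term $C\eta(s)T_j$ can be absorbed on the left. Since $\delta_0\le2\omega(s)[w]_s$ and $|m_0|\le[w]_s$, we get $T_j\le C\eta(s)[w]_s$ for all $j$. Thus $\mu_k$ converges, and $|\mu_k-m_0|\le C\eta(s)[w]_s$.

Finally, the sum defining $\pi_k$ telescopes. Put $\tau(t)=\int_{B_t}b:D^2\Phi_t$, so that $|\tau(t)|\le C\omega(t)$ by (4). Then
$$
\log\pi_k=-\int_{B_s}b:D^2(\Phi_{t_k}-\Phi_s)=J_k-\tau(t_k)+\tau(s).
$$
Hence $e^{J_k}m_k=e^{\tau(t_k)-\tau(s)}\mu_k$. The exponential factor on the right converges and equals $1+O(\omega(s))$, which proves the lemma. ∎

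## 5. The Green's function at one scale

By (B) and the embedding $W^{2,n}(V)\subset C(\overline V)$, the map $f\mapsto Sf(x)$ is a bounded functional on $L^n(V)$. So for each $x\in V$ there is $G(x,\cdot)\in L^q(V)$ with
$$
Sf(x)=\int_VG(x,\xi)f(\xi)\,d\xi\qquad(f\in L^n(V)).\tag{9}
$$

From now on $y$ lies in a compact set $K\subset U$. All constants, and the meaning of "small", are uniform in $y\in K$. Write $E_s=E_s(y)$ and
$$
\chi_s=\mathbf 1_{E_s}/|E_s|,\qquad u_s(x)=S\chi_s(x)=\operatorname{avg}_{E_s}G(x,\cdot).
$$

**Lemma 2.** *For small $s$ and all $x\in U\setminus E_s$,*
$$
\big(\operatorname{avg}_{E_s}|G(x,\cdot)|^q\big)^{1/q}\le Cs^{2-n},\qquad
|u_s(x)-\Gamma_y(x)|\le C\omega(s)s^{2-n}.
$$

**Proof.** Define $p_0$ by $n/p_0=n-1+\kappa/2$. Since $n\ge3$, we have $1<p_0<n/2$.

The Green's function of the Laplacian in $V$ lies between $0$ and $\Phi(x-\xi)$. Hence, for $f\in L^n(V)$,
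$$|Sf(x)|\le\int_V\Phi(x-\xi)\,|\Delta Sf(\xi)|\,d\xi.$$
Split the integral at $|x-\xi|=s$. We have $\|\Phi\|_{L^q(B_s)}=Cs$ and $\|\Phi\|_{L^{p_0'}(\mathbb R^n\setminus B_s)}=Cs^{2-n/p_0}$. Hölder's inequality and (B) therefore give
$$
\sup_V|Sf|\le C\big(s\|f\|_n+s^{2-n/p_0}\|f\|_{p_0}\big).\tag{10}
$$
If $f$ vanishes outside $E_s$, the right side is at most $Cs\|f\|_n$, by Hölder's inequality. By duality, $\|G(x,\cdot)\|_{L^q(E_s)}\le Cs$. This is the first estimate.

For the second, let $g(\xi)=\Phi_s(P_y^{-1}(\xi-y))/\det P_y$. Then $g=\Gamma_y$ outside $E_s$, and $-A(y):D^2g=\chi_s$. Fix $\zeta\in C_c^\infty(V)$ with $\zeta=1$ on $U$, and put
$$f=\chi_s+L(\zeta g),\qquad\text{so that}\qquad Sf=u_s-\zeta g.$$
In $U$ we have $f=(A-A(y)):D^2g$. On $V\setminus U$, which is at positive distance from $K$, the function $f$ is bounded uniformly in $s$ and $y$. With $\rho=s+|\xi-y|$, it follows from (4) and (1) that
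$$
|f(\xi)|\le C\omega(\rho)\rho^{-n}\le C\omega(s)s^{\kappa-1}\rho^{1-\kappa-n}\qquad\text{in }V.
$$
Both $p=p_0$ and $p=n$ satisfy $(n-1+\kappa)p>n$. For these exponents, integration gives $\|f\|_p\le C\omega(s)s^{n/p-n}$. Now (10) gives the second estimate. ∎

## 6. Proof of the theorem

**Step 1: the limit of the averages.** Let $s=\lambda^j$ be small and let $x\in U\setminus E_s$. If $\psi\in C^{1,1}(\mathbb R^n)$ vanishes outside $E_s$, then $\psi=S(-L\psi)$. So (9) gives
$$\int_{E_s}G(x,\cdot)\,L\psi=-\psi(x)=0.$$
Thus $w(z)=G(x,y+P_yz)$ satisfies (5) with $b=b_y$. By (1), $|b_y(z)|\le N\omega(|z|)$ on $B_s$, with $N$ independent of $y$. By (2), $J_k=I_y(\lambda^ks)-I_y(s)$. Lemmas 1 and 2 now give
$$
\big|e^{I_y(\lambda^k)-I_y(s)}u_{\lambda^k}(x)-\Gamma_y(x)\big|\le C\eta(s)s^{2-n}\qquad(k\ge j,\ x\in U\setminus E_s).\tag{11}
$$
Since $j$ can be arbitrarily large, Lemma 1 also shows that
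$$Z_y(x)=\lim_{k\to\infty}e^{I_y(\lambda^k)}u_{\lambda^k}(x)$$
exists for every $x\in U\setminus\{y\}$.

By (11) and dominated convergence, this sequence converges in $L^p_{\rm loc}(U\setminus\{y\})$ for every $1<p<\infty$. We have $Lu_t=0$ outside $E_t$, so (C), applied to differences of terms, gives convergence in $W^{2,p}_{\rm loc}(U\setminus\{y\})$. In particular, $LZ_y=0$ in $U\setminus\{y\}$.

**Step 2: asymptotics.** Given a small $r$, let $s=\lambda^j$ be the largest power of $\lambda$ with $s\le r$ and $E_s\subset y+B_{r/2}$. Then $s\ge r/C$, so $|I_y(s)-I_y(r)|\le C\omega(r)$.

Put $v=e^{-I_y(r)}Z_y-\Gamma_y$, and let $k\to\infty$ in (11). On the annulus $r/2<|x-y|<4r$ we obtain
$$
|v|\le C\eta(r)r^{2-n},\qquad |Lv|=|(A-A(y)):D^2\Gamma_y|\le C\omega(r)r^{-n}.
$$
Cover the annulus $r<|x-y|<2r$ by boundedly many balls of radius $r/4$ centred in it. Then (C) gives
$$
M_{2,p}\big(e^{-I_y(r)}Z_y-\Gamma_y,\,r;\,y\big)\le C\eta(r)r^{2-n}.\tag{12}
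$$

**Step 3: proof of (i) and (ii).** We now use the hypothesis on $I_y$. Define
$$
F(x,y)=e^{-I_y(0)}Z_y(x)=\lim_{k\to\infty}\operatorname{avg}_{E_{\lambda^k}(y)}G(x,\cdot).
$$
This definition depends on neither $K$ nor $p$.

The ellipsoids have bounded eccentricity. So, for each $x$, Lebesgue's differentiation theorem gives $F(x,\cdot)=G(x,\cdot)$ almost everywhere in $U$. Together with (9), this proves (i).

Let $\alpha=I_y(r)-I_y(0)$, so that $|\alpha|\le\theta(r)\le C$ for small $r$. Since $F(\cdot,y)-\Gamma_y=e^\alpha v+(e^\alpha-1)\Gamma_y$, estimate (12) gives
$$
M_{2,p}(F(\cdot,y)-\Gamma_y,r;y)\le C\big(\eta(r)+|I_y(r)-I_y(0)|\big)r^{2-n}.\tag{13}
$$
Now $H=(F-\Gamma_y)/\Gamma_y$, and $|D^i(1/\Gamma_y)|\le Cr^{n-2-i}$ on the annulus for $i=0,1,2$. So (ii) follows from the product rule.

**Step 4: proof of (iii).** Away from $y$ we have $LF(\cdot,y)=0$, so the integrand in (3) equals $\operatorname{div}(\phi A(y)D_xF)$. The integral is therefore
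$$
-\int_{|x-y|=r}\phi\,\langle A(y)D_xF,\nu\rangle\,dS,\qquad \nu=\frac{x-y}{r}.
$$
By (13) with $p>n$ and the Sobolev embedding, $D_xF=D\Gamma_y+o(r^{1-n})$ uniformly on this sphere. The field $-A(y)D\Gamma_y$ has size $O(r^{1-n})$ on the sphere and flux $1$ through it. Hence the integral tends to $\phi(y)$. ∎

**Remark.** Steps 1 and 2 do not use the convergence of $I_y$. For coefficients as in §1, they also give the singular solution $Z_y(x)\sim e^{I_y(|x-y|)}\Gamma_y(x)$ of [MM] when $I_y$ diverges, with the error bound (12).

## Appendix. The formula for $I_y$

This appendix is not used in the proof. The formula for $I_y$ printed in the introduction of [MM] is (2) with $A(y+z)$ in place of $A(y+P_yz)$. Call it $\widehat I_y$. The two agree when $A(y)=\mathrm{Id}$. The proof of Corollary 2 in [MM] derives (2), but drops the factor $P_y$ on returning to the original variables. We show that the theorem is false with $\widehat I_y$, so this correction is necessary.

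Let $U$ be a small ball about $0$, let $\ell(t)=1/\log(1/t)$, and set
$$
A(x)=\operatorname{diag}(2+\beta(x),1,\dots,1),\qquad \beta(x)=\ell(|x|)\,\Omega(x/|x|),\qquad\beta(0)=0.
$$
Choose $\Omega\in C^\infty(S^{n-1})$ with
$$\int_{S^{n-1}}\Omega\,\partial_1^2\Phi=0,\qquad \int_{S^{n-1}}\Omega\,\partial_1^2\Gamma_0=1.$$
This is possible because the two nonzero kernels have different zero sets, and so are linearly independent. We have $|\beta|\le C\ell(|x|)$ and $|D\beta|\le C\ell(|x|)/|x|$. So, near $0$, we can take $\omega=C\ell$ and $\kappa=\frac12$, and then $\sigma=C^2\ell$.

For these coefficients,
$$
\widehat I_y(r)=-\frac1{2+\beta(y)}\int_r^\varepsilon Q_y(t)\frac{dt}t,\qquad
Q_y(t)=\int_{S^{n-1}}\beta(y+t\xi)\,\partial_1^2\Phi(\xi)\,d\xi.
$$
We have $Q_0=0$. For $y\ne0$, subtracting either $\beta(y)$ or $\beta(t\xi)$ from $\beta(y+t\xi)$ leaves $Q_y(t)$ unchanged. Use the first subtraction for $t\le|y|/2$, the second for $t\ge2|y|$, and the bound on $|\beta|$ in between. This gives
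$$
|Q_y(t)|\le C\ell(t)\min\big\{(t/|y|)^{1/2},\,|y|/t\big\}.
$$
Hence $\widehat I_y$ satisfies the hypothesis of the theorem with $\theta=C\ell$.

Suppose the conclusion held. Then $u=F(\cdot,0)$ would satisfy $Lu=0$ away from $0$, and $M_{2,p}(u-\Gamma_0,r;0)\le C\ell(r)r^{2-n}$ for $p>n$. Fix a small $r$. By the divergence theorem and the bound $|Du|\le C|x|^{1-n}$, the integral $\int_{t<|x|<r}A(0):D^2u$ would stay bounded as $t\to0$. But it equals
$$
-\int_{t<|x|<r}\beta\,\partial_1^2u=-\int_t^r\ell(\rho)\frac{d\rho}\rho+O(1),
$$
where the error is bounded because $\int_0^r\ell(\rho)^2\,d\rho/\rho<\infty$. The right side tends to $-\infty$, a contradiction.
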